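\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathsf{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Transport operator for a slab]{Spectral structure of the transport
operator for a slab without the functional model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Romanov's theorem on the transport operator for a
slab with polynomial collision integral. The theorem says that the eigenvalues
and spectral singularities are finite in number, and that the rest of the
operator is absolutely continuous and, up to a component of finite
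multiplicity, similar to a self-adjoint operator. The Sz.-Nagy--Foia\c{s} model
is replaced by Cook's method and the energy identity. An example shows that one
clause in the detailed original statement has to be amended.
\end{abstract}

\maketitle

\section{Introduction}

We consider the linear Boltzmann equation
\begin{equation}\label{tr}
\partial_t u_t(x,\mu)=-\mu\,\partial_x u_t(x,\mu)
+c(x)\int_{-1}^1K(\mu,\mu')\,u_t(x,\mu')\,d\mu'
\end{equation}
in $H=L^2(\R\times[-1,1])$, a model of neutrons in a multiplying slab. Write its
solution as $u_t=e^{itL}u_0$. For a constant kernel $K$, Lehner and Wing
\cite{LW,Le} showed that only finitely many modes grow exponentially, and
Kuperin, Naboko and Romanov \cite{KNR} described the essential spectrum of $L$.
The anisotropic case was settled by Romanov.

\medskip
\noindent\textbf{Theorem} \cite{R}\textbf{.} {\it Let $c\ge0$ be bounded and
compactly supported, and let $K\ge0$ be an operator with polynomial kernel. Then
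$L$ is similar to the orthogonal sum of

1. an operator in a finite-dimensional space;

2. an absolutely continuous operator of finite spectral multiplicity;

3. infinitely many copies of multiplication by the variable in $L^2(\R)$.

\noindent The spectral singularities are finite in number, and each has at most
power order.}

\medskip
\noindent\textbf{Corollary.} {\it On the invariant subspace corresponding to the
last two summands, the norm of $e^{itL}$ grows at most polynomially as
$t\to+\infty$, and the vectors with bounded trajectories are dense.}

\medskip
Our purpose is to give a simpler proof of this theorem in its detailed form,
\cite[Theorem 1]{R}, which is Theorem \ref{main} below. The only earlier proof
known to us, that of \cite{R}, rests on the functional model \cite{SF}. It draws
on the completeness theorem for operators whose characteristic function has a
scalar multiple, on the model description of the absolutely continuous subspace
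\cite{P,N}, and on the separation lemma of \cite{KNR}. None of these results is
used here.

We work instead with the wave operator $W$, whose existence is immediate because
a free particle leaves the slab in finite time. Cook's method \cite{C} shows that
the range of $W$ is dense in the subspace of the essential spectrum. The energy
identity then gives a formula, \eqref{P}, for the projection which separates
summands 2 and 3. The analytic difficulty of the problem is a logarithmic branch
point at $z=0$. In \cite{R} it is handled by an iterative analysis of a series in
powers of $\ln z$. Here it reduces to taking the lowest Taylor term of one
holomorphic function of two variables.

Several of the ideas are borrowed. Wave operators for dissipative operators were
studied by Martin \cite{M} and Davies \cite{D}, and in transport theory, by means
of the functional model, by Stepin \cite{St}. Cancelling spectral singularities
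by a rational function of the operator is a device of Faupin and Fr\"ohlich
\cite{FF} and of Faupin and Frantz \cite{FFr}. Their theorems require a
semibounded free operator and a Kato smooth perturbation, and so do not cover
\eqref{tr}. Splitting according to the small singular values of the
characteristic function is the idea of \cite{KNR}. Lemma \ref{energy} is an
elementary form of the known relation between that function and scattering
\cite{N}, and the limit $\Lambda$ in its proof is classical \cite{SF}. The
computation of the kernel in Lemma \ref{kernel} follows \cite{LW,R}. The use of
$z\ln z$ as a separate variable is customary in threshold expansions; a general
Fredholm theory for logarithmic singularities is given in \cite{MS}.

We depart from \cite[Theorem 1]{R} in one clause, which does not enter the
Theorem above. It says that the order of a non-zero singularity is attained on a
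\emph{constant} vector. We prove this for singularities of order one, and for
higher orders we prove it with a vector depending analytically on the spectral
parameter. The change is necessary: with a constant vector the clause is false.
The sharp asymptotics in the isotropic case \cite[Theorem 2]{R} is a separate
result and is not treated here.

Section 2 derives the decomposition from three properties of the bordered free
resolvent. Section 3 verifies these properties and completes the proof.
Section 4, on which nothing else depends, contains the counterexample.

\subsection{Notation and Preliminaries}

Diagonalizing $K$, we write $K=\sum_{j=1}^N\langle\cdot,q_j\rangle q_j$ with
mutually orthogonal non-zero polynomials $q_j$. The assumption of \cite{R} that
the constant is an eigenfunction of $K$ will not be needed. Put
\[
L_0=i\mu\partial_x,\quad V=cK,\quad G=\sqrt V,\quad E=\overline{\Ran V},
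\quad T=L_0+iV ,
\]
and exclude the trivial case $V=0$. Then $L=T^*$. The reflection
$\mu\mapsto-\mu$ turns $L$ into $-\widetilde T$, where $\widetilde T$ is the
operator $T$ for the reflected kernel. As in \cite{R}, we therefore study $T$.

The free group is $(e^{itL_0}f)(x,\mu)=f(x-\mu t,\mu)$. In the variable $x/\mu$
it becomes the translation group of $L^2(\R,L^2(-1,1))$, so $L_0$ has Lebesgue
spectrum of infinite multiplicity on $\R$. The group $e^{itT}$ satisfies the
energy identity
\begin{equation}\label{en}
\|e^{isT}u\|^2-\|e^{itT}u\|^2=2\int_s^t\|Ge^{i\tau T}u\|^2\,d\tau .
\end{equation}
In particular, it is contractive for $t\ge0$, and
$\sigma(T)\subset\overline{\C_+}$.

For $z\in\C_+$ let $R_0(z)=(L_0-z)^{-1}$ and define an operator in $E$ by
\begin{equation}\label{Q}
Q(z)=iGR_0(z)G=-\int_0^\infty e^{izt}\,Ge^{-itL_0}G\,dt .
\end{equation}
Since $\Re Q\le0$, we have $\|(I-Q)^{-1}\|\le1$. The \emph{characteristic
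function} of $T$ is
\[
S(z)=I+2iG(T^*-z)^{-1}G=(I+Q(z))(I-Q(z))^{-1}.
\]
If $I+Q(z)$ is invertible, then $z\in\rho(T)$, and the resolvent identity gives
\begin{equation}\label{res}
(T-z)^{-1}=R_0-iR_0G(I+Q)^{-1}GR_0,\qquad G(T-z)^{-1}=(I+Q)^{-1}GR_0 .
\end{equation}

We use the definitions of \cite{R}. Below $H^2_\pm$ are the Hardy classes in
$\C_\pm$.

\begin{itemize}
\item $\sigma_{ess}(T)$ is $\sigma(T)$ without the isolated eigenvalues of finite
algebraic multiplicity. $H_{ess}$ is the common kernel of the Riesz projections
of the non-real spectrum.

\item A vector $u$ is \emph{smooth} for an operator $A$ if $(A-z)^{-1}u$ extends
analytically to $\C\setminus\R$ and $\langle(A-z)^{-1}u,v\rangle\in H^2_\pm$ for
all $v$. The closure of the set of smooth vectors is $H_{ac}(A)$. If it is the
whole space, $A$ is \emph{absolutely continuous}.

\item The \emph{multiplicity} of $A$ is the least dimension of a generating
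subspace, that is, of a subspace $\mathcal J$ such that the sets
$(A-z)^{-1}\mathcal J$, $z\in\rho(A)$, have dense span.

\item Let $S_e$ be the outer factor of $S$. A real point is a \emph{spectral
singularity} unless $S_e^{-1}(z)$ exists and is uniformly bounded for $z\in\C_+$
near it. We need only what follows at once from the definition of the
inner--outer factorization: $S_e(z)$ has dense range, and
$\|S(z)e\|\le\|S_e(z)e\|$, with equality for the strong boundary values a.e.
on $\R$.
\end{itemize}

Our tools are the spectral theorem with multiplicity theory, the Paley--Wiener
theorem, and the analytic Fredholm theorem \cite[Theorem 1.8.2]{Y}. The last one
says that if $A(z)$ is analytic in a domain, has compact values, and $I+A(z)$ is
invertible at one point, then $(I+A(z))^{-1}$ exists off a discrete set and is
meromorphic, with principal parts of finite rank.

\section{Wave Operator and Absolutely Continuous Subspace}

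In this section we assume three properties of $Q$. They are proved in Section 3
directly from its integral kernel.

\begin{itemize}
\item[(A)] $Q$ extends analytically, with compact values, to the plane cut along
$\{-it: t\ge0\}$. In $\overline{\C_+}\setminus\{0\}$ it satisfies
$\|Q(z)\|\le C|z|^{-1/4}$ and $\|Q'(z)\|\le C|z|^{-1}$.

\item[(B)] There are a finite set $\Sigma\subset\overline{\C_+}$ containing $0$
and an integer $n\ge1$ such that $I+Q(z)$ is invertible for
$z\in\overline{\C_+}\setminus\Sigma$, and
\[
\|(I+Q(z))^{-1}\|\le C\bigl(1+\dist(z,\Sigma)^{-n}\bigr).
\]

\item[(C)] $S$ extends to a norm continuous function on $\overline{\C_+}$.
\end{itemize}

By (B) and \eqref{res}, the non-real spectrum of $T$ is contained in $\Sigma$.

Let $H_\circ$ be the dense set of those $f\in H$ whose support is compact and
does not meet the line $\mu=0$. For $f\in H_\circ$ we have $Ge^{itL_0}f=0$ when
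$|t|$ is large, so $e^{itT}e^{-itL_0}f$ is constant for large $t>0$. Hence there
exists a contraction
\[
W=\slim_{t\to+\infty}e^{itT}e^{-itL_0},\qquad e^{itT}W=We^{itL_0}\quad(t\in\R).
\]

\begin{proposition}\label{complete}
$\overline{\Ran W}=H_{ac}(T)=H_{ess}$.
\end{proposition}

\begin{proof}
Vectors which are bounded functions in the spectral representation of $L_0$ are
smooth for $L_0$, and they are dense. Since $(T-z)^{-1}W=W(L_0-z)^{-1}$, their
images under $W$ are smooth for $T$. The Riesz projections annihilate smooth
vectors. Thus $\overline{\Ran W}\subset H_{ac}(T)\subset H_{ess}$.

For the opposite inclusion put
\[
r(z)=\prod_{\zeta\in\Sigma}\Bigl(\frac{z-\zeta}{z+i}\Bigr)^{2n+1},\qquad
\Phi=r\,(I+Q)^{-1}.
\]
By (A) and (B), both $\Phi$ and $\Phi'=r'(I+Q)^{-1}-r(I+Q)^{-1}Q'(I+Q)^{-1}$ are
bounded analytic functions in $\C_+$. Let $u\in H_\circ$ and $v=r(T)u$. By
\eqref{res},
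\[
h(z):=G(T-z)^{-1}v=\Phi(z)\,GR_0(z)u+G\bigl(r(T)-r(z)\bigr)(T-z)^{-1}u .
\]
The function $GR_0(z)u$ is the Fourier--Laplace transform of a continuous
function on $[0,\infty)$ with compact support, so it belongs to $H^2_+(E)$
together with its derivative. Since $r$ is a polynomial in $(z+i)^{-1}$, the last
term is a finite sum $\sum_{j\ge1}(z+i)^{-j}e_j$ with $e_j\in E$. Therefore
$h,h'\in H^2_+(E)$.

On the other hand, $h(z)=i\int_0^\infty e^{izt}Ge^{-itT}v\,dt$ for large $\Im z$.
By the Paley--Wiener theorem, $(1+t)\|Ge^{-itT}v\|\in L^2(0,\infty)$, and so
$\|Ge^{-itT}v\|\in L^1(0,\infty)$. Consequently
\[
f_t:=e^{itL_0}e^{-itT}v=v+\int_0^te^{isL_0}Ve^{-isT}v\,ds
\]
has a limit $f$ as $t\to+\infty$, and $v=e^{itT}e^{-itL_0}f_t\to Wf$.

We have shown that $r(T)H_\circ\subset\Ran W$. Hence $(\Ran W)^\perp$ lies in
$\ker r(T)^*$, which is the sum of the subspaces $\ker(T^*-\bar\zeta)^{2n+1}$,
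$\zeta\in\Sigma$. For non-real $\zeta$ such a subspace is orthogonal to
$H_{ess}$, because $T-\zeta$ is invertible on $H_{ess}$. For real $\zeta$ it is
trivial: if $T^*g=\zeta g$, then $\|Gg\|^2=-\Im\langle T^*g,g\rangle=0$, so
$L_0g=\zeta g$ and $g=0$. Thus $(\Ran W)^\perp\subset H_{ess}^\perp$.
\end{proof}

To invert $W$ on a large subspace we compute the energy which a trajectory loses
in the slab. Let $\Delta(k)=I-S(k)^*S(k)\ge0$, $k\in\R$. We identify functions of
$k$ with multiplication operators in $L^2(\R,E)$, and write
$\hat y(k)=(2\pi)^{-1/2}\int e^{-ikt}y(t)\,dt$.

\begin{lemma}\label{energy}
There are bounded operators $Z\colon H\to H$ and $Y\colon H\to L^2(\R,E)$ such
that
\[
Ze^{itT}=e^{itL_0}Z,\qquad Ye^{itL_0}=e^{itk}Y,\qquad
ZW=I-Y^*Y,\qquad YY^*=\Delta .
\]
\end{lemma}

\begin{proof}
By \eqref{en}, the operators $(e^{itT})^*e^{itT}$ decrease to a strong limit
$\Lambda$ as $t\to+\infty$, and $\Lambda e^{itT}=(e^{-itT})^*\Lambda$. Hence
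$Z=W^*\Lambda$ satisfies the first relation.

For $f\in H_\circ$ put $y(t)=Ge^{itT}Wf$ and $y_0(t)=Ge^{itL_0}f$. Near
$t=-\infty$ we have $e^{itT}Wf=e^{itL_0}f$ and $y=y_0=0$. So \eqref{en} gives
\[
2\int_\R\|y(t)\|^2dt=\|f\|^2-\langle\Lambda Wf,Wf\rangle .
\]
Thus $Yf=\sqrt2\,\hat y$ extends to a contraction satisfying the second and third
relations.

It remains to find $YY^*$. By Duhamel's formula,
\[
y(t)+\int_{-\infty}^tGe^{i(t-s)L_0}G\,y(s)\,ds=y_0(t).
\]
By \eqref{Q}, convolution with the function $e^{-\eps t}Ge^{itL_0}G$, $t>0$, has
the Fourier multiplier $-Q(k+i\eps)^*$. Multiplying the equation by
$e^{-\eps t}$, taking Fourier transforms and letting $\eps\downarrow0$, we obtain
$(I-Q^*)\hat y=\hat y_0$.

Now let $\psi\in C_0^\infty(\R\setminus\{0\},E)$, and write
$\psi=(I-Q)\hat\varphi$ with $\hat\varphi$ in the same class. Then
$\langle Yf,\psi\rangle=\sqrt2\,\langle y_0,\varphi\rangle$, that is,
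$Y^*\psi=\sqrt2\int e^{-itL_0}G\varphi(t)\,dt$. Using the same multiplier, we
find
\begin{align*}
\|Y^*\psi\|^2
&=\lim_{\eps\downarrow0}4\Re\iint_{s<t}e^{-\eps(t-s)}
\langle Ge^{i(t-s)L_0}G\varphi(s),\varphi(t)\rangle\,ds\,dt\\
&=-4\Re\langle Q^*\hat\varphi,\hat\varphi\rangle
=\|(I-Q)\hat\varphi\|^2-\|(I+Q)\hat\varphi\|^2=\|\psi\|^2-\|S\psi\|^2 .
\end{align*}
Such $\psi$ are dense, so $YY^*=\Delta$.
\end{proof}

By (A) and (C), $S(k)-I$ is compact for every real $k$, including $k=0$. By (B),
$\ker S(k)$ is trivial off $\Sigma$. Hence the number
\[
m=\max_{k\in\R}\dim\ker S(k)
\]
is finite.

\begin{proposition}\label{split}
$H_{ess}=\cH_1\dotplus\cH_2$, where $\cH_1$ and $\cH_2$ are the ranges of bounded
projections commuting with $e^{itT}$ and form a non-zero angle. The operator
$T|_{\cH_1}$ is absolutely continuous and has multiplicity $m$. The operator
$T|_{\cH_2}$ is similar to $L_0$.
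\end{proposition}

\begin{proof}
The $(m+1)$-st largest eigenvalue of the compact operator $\Delta(k)$ is
continuous in $k$, is less than $1$, and tends to $0$ at infinity. So it is
bounded by some $\beta\in(0,1)$. Let $\chi$ be the indicator of $(\beta,1]$. Then
$\rank\chi(\Delta(k))\le m$ for all $k$, with equality in a neighbourhood of any
point where $\dim\ker S(k)=m$.

Put $\Pi_1=\chi(Y^*Y)$, $\Pi_2=I-\Pi_1$ and $X_j=\Ran\Pi_j$. These subspaces
reduce both $L_0$ and $D:=ZW=I-Y^*Y$. The partial isometry in the polar
decomposition of $Y$ maps $X_1$ unitarily onto $\Ran\chi(\Delta)$ and intertwines
$e^{itL_0}$ with $e^{itk}$. So $L_0|_{X_1}$ has the multiplicity function
$\rank\chi(\Delta(k))$, and its multiplicity is $m$. Multiplicity functions add,
and that of $L_0$ is infinite a.e. Hence $L_0|_{X_2}$ is unitarily equivalent to
$L_0$.

On $X_2$ we have $D\ge1-\beta$, so the operator
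\begin{equation}\label{P}
P=W\,(D|_{X_2})^{-1}\,\Pi_2\,Z
\end{equation}
is bounded. It commutes with $e^{itT}$ and satisfies $PW=W\Pi_2$, whence $P^2=P$
and $\Ran P=WX_2$. By Proposition \ref{complete}, this projection splits
$H_{ess}$ into
\[
\cH_1=(I-P)H_{ess}=\overline{WX_1},\qquad \cH_2=PH_{ess}=WX_2 .
\]
The map $W\colon X_2\to\cH_2$ has the bounded inverse $(D|_{X_2})^{-1}Z$, which
gives the similarity.

The operator $T|_{\cH_1}$ is absolutely continuous because $W$ maps smooth
vectors of $L_0|_{X_1}$ to smooth vectors. To find its multiplicity, note that
$Y$ maps $\ker D$ isometrically into $\ker(I-YY^*)=\ker S^*S$, which is trivial
in $L^2(\R,E)$ by (B). So $DX_1$ is dense in $X_1$. Thus both
\[
W\colon X_1\to\cH_1\qquad\text{and}\qquad Z\colon\cH_1\to X_1
\]
have dense ranges. They intertwine the resolvents of $L_0|_{X_1}$ and
$T|_{\cH_1}$ at all non-real points, so they take generating subspaces to
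generating subspaces. The two multiplicities are therefore equal.
\end{proof}

\section{Transport Operator for a Slab}

We now prove (A), (B) and (C). Throughout, $\lambda=\ln(-iz)$ with the principal
branch of the logarithm.

\begin{lemma}\label{kernel}
Property {\rm(A)} holds. Moreover,
\begin{equation}\label{rep}
Q(z)=\lambda B+A(z,z\lambda),\qquad B=\langle\cdot,\ell\rangle\ell ,
\end{equation}
where $\ell\in E$, and $A(z,w)$ is an entire function of two variables with
Hilbert--Schmidt values.
\end{lemma}

\begin{proof}
Identify $E$ with $L^2(\{c>0\},\C^N)$ by means of the basis $q_j/\|q_j\|$. The
substitution $y=x+\mu t$ in \eqref{Q} shows that $Q(z)$ has the matrix kernel
\begin{equation}\label{ker}
Q_{jl}(z;x,y)=-\sqrt{c(x)c(y)}\int_0^1e^{iz|x-y|/\mu}\,
\overline{q_j(\pm\mu)}\,q_l(\pm\mu)\,\frac{d\mu}\mu ,
\end{equation}
where $\pm$ is the sign of $y-x$. This is a finite sum of terms
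$b_\nu(x,y)\,\cE_\nu(-iz|x-y|)$, $\nu=0,1,\dots$, with bounded compactly
supported $b_\nu$ and
\[
\cE_\nu(s)=\int_1^\infty e^{-st}t^{-\nu-1}\,dt .
\]
For $\Re s>0$ we have $|\nu\cE_\nu|\le1$, and integration by parts gives
\[
s\cE_\nu=e^{-s}-(\nu+1)\cE_{\nu+1},\qquad s\cE_\nu'=\nu\cE_\nu-e^{-s}.
\]
Hence $|s\cE_\nu|\le2$ and $|s\cE_\nu'|\le2$. The second identity also reads
$(s^{-\nu}\cE_\nu)'=-s^{-\nu-1}e^{-s}$. Integrating the Laurent series, we get
\[
\cE_\nu(s)=-\frac{(-s)^\nu}{\nu!}\,\ln s+\text{an entire function}.
\]
Since $\ln(-iz|x-y|)=\lambda+\ln|x-y|$, this proves \eqref{rep} with
$\ell_j=\overline{q_j(0)}\sqrt c$, and with it the analytic continuation. It also
follows that $|\cE_\nu(s)|\le C|s|^{-1/4}$ for $\Re s\ge0$. So for
$z\in\overline{\C_+}\setminus\{0\}$ the kernels of $Q(z)$ and $Q'(z)$ are bounded
by $C|z|^{-1/4}|x-y|^{-1/4}$ and $C|z|^{-1}$. Taking Hilbert--Schmidt norms gives
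the estimates in (A).
\end{proof}

\begin{lemma}\label{finite}
Property {\rm(B)} holds.
\end{lemma}

\begin{proof}
By (A), $\|Q(z)\|\le1/2$ for large $z\in\overline{\C_+}$. By the analytic
Fredholm theorem, $(I+Q)^{-1}$ is meromorphic in the cut plane. It therefore
suffices to show that it exists and is $O(|z|^{-n})$ for all small non-zero
$z\in\overline{\C_+}$.

Choose an orthogonal projection $\Pi$ of finite rank with $\Pi\ell=\ell$ and
$\|A(0,0)(I-\Pi)\|<1$. Near the origin of $\C^2$ the operator
$U=I+A(z,w)(I-\Pi)$ is invertible, and $M=U^{-1}(zA+wB)$ is holomorphic. For
$w=z\lambda$, formula \eqref{rep} becomes $I+Q=U(I+z^{-1}M\Pi)$. This operator is
invertible if and only if the matrix $M_\Pi=(z+\Pi M)|_{\Ran\Pi}$ is, and then
\begin{equation}\label{inv}
(I+Q)^{-1}=\bigl(I-MM_\Pi^{-1}\Pi\bigr)U^{-1}.
\end{equation}

The function $F(z,w)=\det M_\Pi$ is holomorphic near the origin. It is not
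identically zero, since $I+Q(z)$ is invertible at points arbitrarily close to
$0$. Let $F_n$ be the lowest non-zero homogeneous part of its Taylor series, of
degree $n$. Then
\[
F(z,z\lambda)=z^n\Bigl(F_n(1,\lambda)+O\bigl(|z||\lambda|^{n+1}\bigr)\Bigr),
\qquad z\to0 .
\]
Here $F_n(1,\cdot)$ is a non-zero polynomial and $|\lambda|\to\infty$, while the
remainder tends to $0$. So $|F(z,z\lambda)|\ge C^{-1}|z|^n$ for small $z$.
Cramer's rule and \eqref{inv} finish the proof.
\end{proof}

\begin{lemma}\label{cont}
Property {\rm(C)} holds.
\end{lemma}

\begin{proof}
We have $S=2R-I$, where $R=(I-Q)^{-1}$ is contractive, and only the point $z=0$
is in question. By \eqref{rep}, the operators $\lambda RB=R(I-A)-I$ and
$\lambda BR=(I-A)R-I$ stay bounded as $z\to0$ in $\overline{\C_+}$. Hence $R\ell$
and $R^*\ell$ are $O(1/|\lambda|)$. The identity
$R(z_1)-R(z_2)=R(z_1)(Q(z_1)-Q(z_2))R(z_2)$ now gives
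\[
\|R(z_1)-R(z_2)\|\le C\,\frac{|\lambda_1-\lambda_2|}{|\lambda_1\lambda_2|}
+\|A(z_1,z_1\lambda_1)-A(z_2,z_2\lambda_2)\| ,
\]
and the right-hand side tends to $0$ as $z_1,z_2\to0$.
\end{proof}

\begin{theorem}\label{main}
{\rm(i)} $\sigma_{ess}(T)=\R$, and the non-real spectrum of $T$ consists of
finitely many eigenvalues of finite algebraic multiplicity.

{\rm(ii)} $H_{ess}=H_{ac}(T)$.

{\rm(iii)} The set $\sigma_0$ of spectral singularities is finite and equals
$\{k\in\R:\ker S(k)\ne\{0\}\}$. For each $k_0\in\sigma_0$ there is $p>0$ such
that
\begin{equation}\label{order}
\|S^{-1}(k)\|\le C|k-k_0|^{-p}
\end{equation}
for real $k\ne k_0$ near $k_0$. If $k_0\ne0$, then $k_0$ is a pole of $S^{-1}$,
one can take its order for $p$, and this order is attained:
\begin{equation}\label{strict}
\|S(k)e(k)\|\le C|k-k_0|^{p}
\end{equation}
for a vector function $e$ analytic at $k_0$ with $e(k_0)\ne0$. If $p=1$, then $e$
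can be taken constant.

{\rm(iv)} $H_{ess}=\cH_1\dotplus\cH_2$ with invariant subspaces forming a
non-zero angle. The operator $T|_{\cH_1}$ is absolutely continuous of finite
multiplicity $\max_{k\in\sigma_0}\dim\ker S(k)$ (zero if $\sigma_0$ is empty).
The operator $T|_{\cH_2}$ is similar to a self-adjoint operator with Lebesgue
spectrum of infinite multiplicity on $\R$.
\end{theorem}

\begin{proof}
By Lemmas \ref{kernel}--\ref{cont}, the results of Section 2 apply. Assertion
(ii) is Proposition \ref{complete}.

We turn to (iii). If $\ker S(k_0)=\{0\}$, then $S(k_0)$ is invertible, since
$S(k_0)-I$ is compact. By (C), $S(z)$ is uniformly bounded below near $k_0$, and
hence so is $S_e(z)$. As $S_e(z)$ has dense range, $k_0\notin\sigma_0$.
Conversely, let $k_0\notin\sigma_0$. The uniform lower bound for $S_e(z)$ passes
to its boundary values, thus to $S(k)$ for a.e. $k$ near $k_0$, and by continuity
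to $S(k_0)$. This identifies $\sigma_0$. Its finiteness and \eqref{order} follow
from (B), because $S^{-1}=2(I+Q)^{-1}-I$.

Near a non-zero $k_0\in\sigma_0$ the function $S$ is analytic and $S^{-1}$ is
meromorphic. So $S^{-1}(k)=(k-k_0)^{-p}\Psi(k)$, where $p\ge1$, $\Psi$ is
analytic and $\Psi(k_0)\ne0$. Choose $g$ with $\Psi(k_0)g\ne0$ and put
$e(k)=\Psi(k)g$. Then $S(k)e(k)=(k-k_0)^pg$, which gives \eqref{strict}. For
$p=1$ the vector $e(k_0)$ serves as well.

Assertion (iv) is now Proposition \ref{split}. Finally, by \eqref{res}, (B) and
the analytic Fredholm theorem, the resolvent of $T$ is meromorphic in $\C_+$ with
finitely many poles, and its residues have finite rank. Also
$\R=\sigma(T|_{\cH_2})\subset\sigma(T)$. This proves (i).
\end{proof}

Thus $H$ is the direct sum of $\cH_1$, $\cH_2$ and the finite-dimensional span of
the root vectors. Applied to $\widetilde T$, this gives the Theorem of the
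Introduction.

\begin{proof}[Proof of the Corollary]
We have to consider $e^{-itT}$ on $H_{ess}$. The vectors $Wf$ are dense there,
and $\|e^{-itT}Wf\|\le\|f\|$. For any $u\in H_{ess}$ the function $G(T-z)^{-1}u$
is analytic in $\C_+$. By \eqref{res} and (B), it belongs to the Hardy class of
each half-plane $\Im z>\eps>0$, and for small $\eps$
\[
\int_0^\infty e^{-2\eps s}\|Ge^{-isT}u\|^2ds
\le C\eps^{-2n}\int_\R\|R_0(k+i\eps)u\|^2dk=C\pi\eps^{-2n-1}\|u\|^2 .
\]
Taking $\eps=1/t$ and using \eqref{en}, we get
$\|e^{-itT}u\|\le Ct^{n+1/2}\|u\|$ for large $t$.
\end{proof}

\section{A Non-zero Singularity of Higher Order}

In \cite{R} a singularity is said to have order $p$ \emph{in the strict sense} if
\eqref{order} and \eqref{strict} hold with a constant vector $e\ne0$, and
Theorem 1 there ascribes this property to every non-zero singularity. The
following example shows that for $p\ge2$ the vector must be allowed to vary. It
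also confirms the expectation, stated at the end of \cite{R}, that non-zero
singularities occur.

\begin{proposition}
There exist $c$ and $K$, with the constant an eigenfunction of $K$ for a positive
eigenvalue, such that $S^{-1}$ has a pole of order at least $2$ at $k=1$, while
$\|S(k)e\|=O(|k-1|^2)$ holds for no constant vector $e\ne0$.
\end{proposition}

\begin{proof}
The equations $S(1)e=S'(1)e=0$ are equivalent to $(I+Q(1))e=Q'(1)e=0$. So we need
a multiple pole of $(I+Q)^{-1}$ at $1$, together with the bound
\begin{equation}\label{low}
\inf_{\|e\|=1}\bigl(\|(I+Q(1))e\|+\|Q'(1)e\|\bigr)>0 .
\end{equation}

\emph{A matrix model.} Let $\tau=(a,b,\theta_1,\theta_2)\in\R^4$ range over a
small closed ball centred at $\tau_0=(3+2\sqrt3,\,3-2\sqrt3,\,\pi,\,\pi)$. Put
\begin{gather*}
(x_1,x_2,x_3)=\Bigl(-\frac{\theta_1}2,\,0,\,\frac{\theta_2}2\Bigr),\qquad
(\kappa_1,\kappa_2,\kappa_3)=\Bigl(\frac1{1+a},\,\frac12,\,\frac1{1+b}\Bigr),\\
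Q_0(k)=-\bigl(\sqrt{\kappa_j\kappa_l}\,e^{ik|x_j-x_l|}\bigr)_{j,l=1}^3 .
\end{gather*}
The $\kappa_j$ are positive, and $\det(I+Q_0)=\kappa_1\kappa_2\kappa_3\,d$, where
\[
d(k)=ab-be^{ik\theta_1}-ae^{ik\theta_2}-3e^{ik(\theta_1+\theta_2)} .
\]
At $\tau_0$ we have $d(k)=-3(1+e^{i\pi k})^2$, so the map
$\tau\mapsto(d(1),d'(1)/(\pi i))\in\C^2$ vanishes there. Its derivatives in $a$
and $b$ at $\tau_0$ are the real vectors $(b+1,1)$ and $(a+1,1)$. Its derivatives
in $\theta_1$ and $\theta_2$ have imaginary parts $(b-3,b-6)$ and $(a-3,a-6)$.
Since $a\ne b$, these four derivatives are independent over $\R$, and the zero is
non-degenerate.

Identify $\C^3$ with the constants in the first summand of
$L^2((0,1),\C^3)\oplus L^2((0,1),\C^3)$, and extend $Q_0$ by zero to their
orthogonal complement. The $3\times3$ matrix $Q_0'(1)$ is symmetric, with zero
diagonal and non-zero entries elsewhere, so it is invertible. Hence $Q_0$
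satisfies \eqref{low}.

Let $g$ be the third basis vector of $\C^3$. For $k$ near $1$ the compression of
$I+Q_0(k)$ to $g^\perp$ is invertible, and its Schur complement is the scalar
$\delta(k)=\kappa_3d(k)/(a-e^{ik\theta_1})$. So the map
$\tau\mapsto(\delta(1),\delta'(1))$ also has a non-degenerate zero at $\tau_0$.
We take the ball so small that it contains no other zero.

\emph{Stability.} Let $Q$ be a family of operator functions, analytic at $k=1$,
such that $Q(1)$ and $Q'(1)$ are norm continuous in $\tau$ and uniformly close
enough to $Q_0(1)$ and $Q_0'(1)$. Then \eqref{low} persists. By the homotopy
invariance of the Brouwer degree, the Schur complement $\delta_Q$ for $I+Q$
satisfies $\delta_Q(1)=\delta_Q'(1)=0$ at some $\tau$. For a transport operator
$(I+Q)^{-1}$ is meromorphic and $\langle(I+Q)^{-1}g,g\rangle=1/\delta_Q$, so this
gives a multiple pole.

\emph{Realization.} Let $c=\kappa_j/\eps$ on $(x_j,x_j+\eps)$, $j=1,2,3$, and
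$c=0$ elsewhere. Take $q_1=\sqrt{2\nu}\,\mu^\nu$ with $\nu$ odd, and let
$q_2=\eta>0$ be a constant. Then $q_1\perp q_2$ and $K1=2\eta^2$. Rescaling the
three intervals to $(0,1)$ identifies $E$ with the space above, the two summands
corresponding to $q_1$ and $q_2$. By \eqref{ker}, $Q(1)$ and $Q'(1)$ are
continuous in $\tau$, and the block of $Q(k)$ in the first summand has the kernel
\[
-\sqrt{\kappa_j\kappa_l}\int_0^1e^{ik|x_j-x_l+\eps(s-s')|/\mu}\,
2\nu\mu^{2\nu-1}\,d\mu,\qquad s,s'\in(0,1).
\]
As $\nu\to\infty$, the measures $2\nu\mu^{2\nu-1}d\mu$ and $2\nu\mu^{2\nu-2}d\mu$
tend to the unit mass at $\mu=1$. So, as $\nu\to\infty$ and $\eps\to0$, this
kernel and its $k$-derivative at $k=1$ tend to those of $Q_0$, uniformly in
$s,s',\tau$. For fixed $\nu$ and $\eps$, the other blocks and their derivatives
are $O(\eta)$ uniformly in $\tau$, by the estimates in the proof of Lemma
\ref{kernel}. It remains to choose $\nu$ large, $\eps$ small, and then $\eta$
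small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} J. M. Cook. Convergence to the M\o ller wave-matrix,
\emph{J. Math. and Phys.} \textbf{36} (1957), 82--87.

\bibitem{D} E. B. Davies. Two-channel Hamiltonians and the optical model of
nuclear scattering, \emph{Ann. Inst. H. Poincar\'e Sect. A} \textbf{29} (1978),
395--413.

\bibitem{FFr} J. Faupin and N. Frantz. Spectral decomposition of some
non-self-adjoint operators, arXiv:2203.12406.

\bibitem{FF} J. Faupin and J. Fr\"ohlich. Asymptotic completeness in dissipative
scattering theory, \emph{Adv. Math.} \textbf{340} (2018), 300--362;
arXiv:1703.09018.

\bibitem{KNR} Yu. Kuperin, S. Naboko and R. Romanov. Spectral analysis of the
transport operator: a functional model approach, \emph{Indiana Univ. Math. J.}
\textbf{51} (2002), 1389--1425.

\bibitem{Le} J. Lehner. The spectrum of the neutron transport operator for the
infinite slab, \emph{J. Math. Mech.} \textbf{11} (1962), 173--181.

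\bibitem{LW} J. Lehner and G. Wing. On the spectrum of an unsymmetric operator
arising in the transport theory of neutrons, \emph{Comm. Pure Appl. Math.}
\textbf{8} (1955), 217--234.

\bibitem{M} Ph. A. Martin. Scattering theory with dissipative interactions and
time delay, \emph{Nuovo Cimento B} \textbf{30} (1975), 217--238.

\bibitem{MS} J. M\"uller and A. Strohmaier. The theory of Hahn meromorphic
functions, a holomorphic Fredholm theorem and its applications, \emph{Anal. PDE}
\textbf{7} (2014), 745--770; arXiv:1205.0236.

\bibitem{N} S. N. Naboko. A functional model of perturbation theory and its
applications to scattering theory, \emph{Trudy MIAN} \textbf{147} (1980),
86--114.

\bibitem{P} B. S. Pavlov. On separation conditions for the spectral components of
a dissipative operator, \emph{Math. USSR Izvestija} \textbf{9} (1975), 113--137.

\bibitem{R} R. Romanov. Estimates of solutions of linear Boltzmann equation at
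large time and spectral singularities, arXiv:1007.2799.

\bibitem{St} S. A. Stepin. Wave operators for the linearized Boltzmann equation
in one-speed transport theory, \emph{Sb. Math.} \textbf{192} (2001), 141--162.

\bibitem{SF} B. Sz.-Nagy and C. Foia\c{s}. \emph{Analyse harmonique des
op\'erateurs de l'espace de Hilbert} (Masson and Akad\'emiai Kiad\'o, 1967).

\bibitem{Y} D. R. Yafaev. \emph{Mathematical Scattering Theory: General Theory}
(Amer. Math. Soc., Providence, 1992).

\end{thebibliography}

\end{document}
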